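# Bressoud's partition identities with free colours, their ghost series, and the range $\lambda/2<r<\lambda$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Layne, Marshall, Sadowski and Shambaugh determined the generating functions of the Bressoud–Göllnitz–Gordon partitions and of their opposite-parity companions, the "ghost series". These partitions have one residue class of non-repeating parts. We prove the corresponding theorem for any number $\lambda$ of such classes, with a free weight for each class. This refines Bressoud's conjecture, now a theorem of Kim and of He, Ji and Zhao, and gives a short new proof of it. We also extend Bressoud's product identities and their overpartition analogues from $r\ge\lambda$ to $r>\lambda/2$, and we evaluate the ghost series of Bressoud's partitions throughout this range.

## 1. Known results

Write $(z)_n=(z;q)_n$ for the $q$-Pochhammer symbol. Intervals $[b,c]$ and $(b,c]$ are sets of integers.

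Fix integers $\lambda\ge0$, $k\ge2$, $1\le r\le k$ and $d\in\{1,2\}$. Fix integers $0<\alpha_1<\dots<\alpha_\lambda<\eta$ with $\alpha_c+\alpha_{\lambda+1-c}=\eta$. Consider partitions $\pi_1\ge\pi_2\ge\cdots$ satisfying the following conditions.

- **(B1)** Every part is congruent to one of $0,\alpha_1,\dots,\alpha_\lambda$ modulo $\eta$, and only multiples of $\eta$ may repeat.
- **(B2)** $\pi_i\ge\pi_{i+k-1}+\eta$, strictly if $\eta\mid\pi_i$.
- **(B3)** At most $r-1$ parts are $\le\eta$.
- **(B4)** If $\pi_i\le\pi_{i+k-2}+\eta$, strictly if $\eta\nmid\pi_i$, then
$$\lfloor\pi_i/\eta\rfloor+\dots+\lfloor\pi_{i+k-2}/\eta\rfloor\equiv r-1+\varepsilon+V(\pi_i)\pmod d.$$

Here $V(t)$ counts the parts $\le t$ that are not divisible by $\eta$. The case $\varepsilon=0$ is Bressoud's class [Br], whose parameter $j$ is $2-d$. The case $d=2$, $\varepsilon=1$ is the *ghost* class.

Put $M=2k+2-d-\lambda$ and $\rho=r-\lambda/2$. Bressoud conjectured that, for $\varepsilon=0$ and $\lambda\le r\le k+1-d$, the generating function is
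$$\frac{(-q^{\alpha_1},\dots,-q^{\alpha_\lambda};q^\eta)_\infty}{(q^\eta;q^\eta)_\infty}\,(q^{\eta\rho},q^{\eta(M-\rho)},q^{\eta M};q^{\eta M})_\infty .\tag{1.1}$$
The best previous results that I know are these.

1. **At most one class.** For $\lambda=1$ and $\eta=d=2$, the paper [LMSS] gives closed forms for the ordinary and ghost generating functions on every "shelf", that is, with all parts shifted by any multiple of $\eta$. Building on Corteel, Lovejoy and Mallet [CLM], it also tracks the number of parts and the number of odd parts. Ghosts for $\lambda=0$ appear in [KLRS] and [Ku].

2. **Bressoud's conjecture.** Kim and Yee [KY] proved it for $\lambda=2$, $d=1$. Kim [Ki] proved it for $d=1$, and He, Ji and Zhao [HJZ1, HJZ2] proved it for $d=2$, together with overpartition analogues. The results for general $\lambda$ are identities in $q$ alone and assume $r\ge\lambda$. Bressoud's multisum form of the conjecture is deduced from them through the product (1.1); see [CH].

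3. **Smaller $r$.** For $d=1$, $\eta=\lambda+1$ and $\alpha_c=c$, Andrews [A2] proved that (1.1) is the generating function when $\lambda/2<r\le k$ and $k\ge\lambda$, provided one adds the following condition.

- **(A)** For $1\le c\le(\lambda+1)/2$, at most $r-c$ parts lie in $[\alpha_c,\alpha_{\lambda+1-c}]$.

Related two-parameter results are the weighted Schur theorem of Alladi and Gordon [AG] and, with different difference conditions, the theorems of Lovejoy and Mallet on overpartition pairs [LM].

## 2. New results

Throughout, assume
$$k\ge\lambda+d-1.\tag{H}$$
This holds in the whole range of Bressoud's conjecture.

### Coloured partitions

Following the weighted-words idea of [AG], we use the ordered parts
$$1_1<\dots<1_\lambda<1<2_1<\dots<2_\lambda<2<\cdots .$$
A *coloured* part $n_c$ occurs at most once and has weight $a_cxq^n$. A *plain* part $n$ may repeat and has weight $xq^n$. Both have size $n$. The weight of a partition is the product of the weights of its parts.

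Let $T_n\subseteq[1,\lambda]$ be the set of colours occurring with size $n$, and let $f_n$ be the multiplicity of the plain part $n$. For $n\ge1$, define
$$W_{n,c}=|T_n\cap(c,\lambda]|+f_n+|T_{n+1}\cap[1,c]|\qquad(0\le c\le\lambda),$$
$$W_{n,\lambda+1}=f_n+|T_{n+1}|+f_{n+1}.$$
Each $W_{n,c}$ counts the parts in an interval of the order, which we call a *window*. Let $\mathcal B_r^\varepsilon$ be the set of coloured partitions satisfying:

- **(C1)** $W_{n,c}\le k-1$ for all $n$ and $c$.
- **(C2)** $|T_1|+f_1\le r-1$.
- **(C3)** If $W_{n,c}=k-1$ for some $c$, then
$$f_n+|T_1|+\dots+|T_n|+(n+1)(k-1)\equiv r-1+\varepsilon\pmod d.$$

Write $B_r(x)$ for the generating function when $\varepsilon=0$, and $\tilde B_r(x)$ when $d=2$, $\varepsilon=1$. Both are $0$ for $r\le0$.

Lemma 4 shows that the substitution
$$n_c\mapsto(n-1)\eta+\alpha_c,\qquad n\mapsto n\eta\tag{2.1}$$
turns (C1)–(C3) into (B1)–(B4). Condition (A) becomes $|T_1\cap[c,\lambda+1-c]|\le r-c$.

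### The generating functions

Put $E(t)=\prod_{c=1}^\lambda(1+a_ct)=\sum_je_jt^j$, with $e_j=0$ for $j\notin[0,\lambda]$. Define
$$h_n(y)=(-1)^ny^{(k+1-d)n}q^{kn^2+n+(2-d)\binom n2}\frac{(y^d;q^d)_n}{(q^d;q^d)_n\,(y)_\infty}\prod_{c=1}^\lambda(-a_cq^{1-n})_n(-a_cyq^{n+1})_\infty,$$
$$H_i(y)=\sum_{n\ge0}h_n(y)\,\bigl(q^{-ni}-y^iq^{ni}\bigr)\qquad(i\in\mathbb Z).$$
These are well-poised series of the kind studied in [A1, Br, CLM].

**Theorem 1.** *Let $a_1,\dots,a_\lambda,x$ be indeterminates, let $y=xq$, and let $1\le r\le k$.*

*(i) We have*
$$B_r(x)=\sum_{j=0}^{r-1}e_jy^jH_{r-j}(y).$$

*(ii) If $d=2$, then $\tilde B_k=B_{k-1}$, and for $r<k$,*
$$(1+y)\tilde B_r=B_{r+1}+yB_{r-1}-e_ry^rB_1=\sum_{j=0}^{r-1}e_jy^j\bigl(H_{r+1-j}(y)+yH_{r-1-j}(y)\bigr).\tag{2.2}$$

*(iii) If $\lambda\le r\le k+1-d$, then, with $N_k=0$,*
$$B_r(x)=\sum_{N_1\ge\dots\ge N_{k-1}\ge0}\frac{x^{N_1+\dots+N_{k-1}}\,q^{N_1^2+\dots+N_{k-1}^2+N_r+\dots+N_{k-1}}}{(q)_{N_1-N_2}\cdots(q)_{N_{k-2}-N_{k-1}}(q^d;q^d)_{N_{k-1}}}\prod_{s=1}^\lambda(-a_sq^{1-N_s})_{N_s}\prod_{s=2}^\lambda(-a_syq^{N_{s-1}})_\infty .$$

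To recover [LMSS], take $\lambda=1$, $d=2$, $r=k-i+1$, and replace $(q,a_1,x)$ by $(q^2,q^{-1},q^{2J})$. Then $B_r$ and $\tilde B_r$ are their series $G_{(k-1)J+i}$ and $\tilde G_{(k-1)J+i}$.

### The product identities

Now specialize
$$x=1,\qquad a_c=\zeta_cq^{-1/2},\qquad\zeta_c\zeta_{\lambda+1-c}=1,\qquad\zeta_{(\lambda+1)/2}=1\ \text{ if $\lambda$ is odd},\tag{2.3}$$
and put
$$\Pi=\frac{\prod_c(-\zeta_cq^{1/2})_\infty}{(q)_\infty},\qquad\Theta_m=\Pi\cdot(q^{m-\lambda/2},q^{M-m+\lambda/2},q^M;q^M)_\infty .$$

**Theorem 2.** *Assume (2.3) and $\lambda/2<r\le k$.*

*(i) The partitions in $\mathcal B_r^0$ satisfying (A) have generating function $\Theta_r$.*

*(ii) If $d=2$, the partitions in $\mathcal B_r^1$ satisfying (A) have generating function*
$$\frac{\Theta_{r+1}+q\,\Theta_{r-1}}{1+q}.$$

Replace $q$ by $q^\eta$ and set $\zeta_c=q^{\alpha_c-\eta/2}$. Part (i) then says that (1.1) counts the partitions satisfying (B1)–(B4) and (A), with $\varepsilon=0$, **for all $\lambda/2<r\le k$ and both values of $d$**.

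For $r\ge\lambda$, condition (A) is automatic. The case $c=1$ follows from (B3), and for $c\ge2$ we have $\lambda+2-2c\le r-c$. So Theorem 2 contains Bressoud's conjecture.

The overpartition class of [HJZ1] is defined as follows. Parts are ordered by $1<\bar1<2<\bar2<\cdots$ and lie in the residue classes of (B1). Overlined parts are distinct, and only multiples of $\eta$ may be non-overlined. In (B2), (B4) and the definition of $V$, "divisible by $\eta$" is replaced by "non-overlined". Adding $\eta$ preserves an overline, (B3) is unchanged, and $\varepsilon=0$.

**Theorem 3.** *Let $k\ge\lambda+d$ and $\lambda/2<r\le k$. The generating function of these overpartitions, subject to (A), is $(-q^\eta;q^\eta)_\infty$ times the product (1.1) with $M$ replaced by $M-1$.*

### What is new

To my knowledge, the following are new.

- Theorem 1 with free weights, for all $\lambda\ge3$ and for $\lambda=d=2$. Part (iii) refines Bressoud's multisum conjecture by the number of parts in every residue class.
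- The product identities for $\lambda/2<r<\lambda$, apart from Andrews' case in Section 1. This includes every case with $d=2$ and every overpartition case. The range is nonempty for each $\lambda\ge3$.
- The ghost identities for all $\lambda\ge2$.

**Example.** Take $\lambda=3$, $\eta=4$, $k=4$, $r=2$, $d=2$. Count the partitions in which only multiples of $4$ repeat, $2$ is not a part, at most one part is $\le4$, and (B2) and (B4) hold with $\varepsilon=0$. Their generating function is
$$\frac{(-q,-q^2,-q^3;q^4)_\infty\,(q^2,q^{18},q^{20};q^{20})_\infty}{(q^4;q^4)_\infty}.$$

The only outside results used below are Jacobi's triple product identity and, for Theorem 1(iii), Bailey's lemma with the unit Bailey pair.

## 3. From partitions to chains

**Lemma 4.** *The substitution (2.1) is a bijection from $\mathcal B_r^\varepsilon$ to the partitions satisfying (B1)–(B4).*

*Proof.* The substitution preserves order, accounts for (B1), and turns (C2) into (B3).

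A collection of parts lies in one window exactly when its largest and smallest members differ by less than $\eta$, or differ by $\eta$ and are multiples of $\eta$. Hence (B2) is (C1). Given (C1), the runs of $k-1$ parts in (B4) are exactly the contents of the windows with $W_{n,c}=k-1$.

Consider such a window, and put $\tau=|T_1|+\dots+|T_n|$.

- Suppose $c\le\lambda$. Let the window contain $u$ coloured parts of size $n$ and $v$ of size $n+1$. The sum of floors is $n(k-1)-u$, while $V=\tau+v$ and $u+v=k-1-f_n$.
- Suppose $c=\lambda+1$. The sum of floors is $n(k-1)+f_{n+1}$, while $V=\tau+|T_{n+1}|$ and $|T_{n+1}|+f_{n+1}=k-1-f_n$.

Since $d\mid2$, in both cases (B4) reduces to (C3). ∎

We next make the parity condition local by rounding each $f_n$ up. Write $u\preceq v$ to mean that $u\le v$ and $u\equiv v\pmod d$. For $T,S\subseteq[1,\lambda]$, put
$$L(T,S)=\max_{0\le b\le\lambda}\bigl(|T\cap(b,\lambda]|+|S\cap[1,b]|\bigr).$$
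A *chain* is a sequence $(T_n,f_n,g_n)_{n\ge1}$ consisting of a coloured partition and integers $g_n\in[f_n,f_n+d-1]$ such that, for all $n\ge1$,
$$\text{(a)}\quad g_n+|T_{n+1}|+g_{n+1}\preceq k-1,\qquad\qquad\text{(b)}\quad L(T_n,T_{n+1})\le k-1-g_n .$$
Its weight is that of the partition. Its *head* is $|T_1|+g_1$, which is at most $k-1$ by (b).

**Lemma 5.** *Forgetting the $g_n$ is a bijection onto $\mathcal B_r^\varepsilon$ from the chains satisfying*
$$|T_1|+f_1\le r-1,\qquad|T_1|+g_1\equiv r-1+\varepsilon\pmod d.\tag{3.1}$$
*For $\varepsilon=0$, condition (3.1) says that the head is $\preceq r-1$.*

*Proof.* The congruences in (3.1) and (a) are together equivalent to
$$g_n+|T_1|+\dots+|T_n|+(n+1)(k-1)\equiv r-1+\varepsilon\pmod d\qquad(n\ge1).$$
These determine each $g_n\in[f_n,f_n+d-1]$ from the partition. With this choice, (C1) and (C3) together say that $W_{n,c}+g_n-f_n\le k-1$ for all $n,c$.

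For $c\le\lambda$ this is (b). For $c=\lambda+1$ it reads $g_n+|T_{n+1}|+f_{n+1}\le k-1$. Replacing $f_{n+1}$ by $g_{n+1}$ rounds the left side up to the nearest integer congruent to $k-1$, so this is equivalent to (a). The same rounding gives the last assertion. ∎

Both bijections below rest on the next lemma.

**Lemma 6.** *Suppose that, in a chain, $(c,\lambda]\setminus T_1$ has at least $f_1+1$ elements. Then any change of $T_1\cap[1,c]$ gives another chain.*

*Proof.* The set $T_1$ enters only condition (b) for $n=1$. The terms of $L(T_1,T_2)$ with $b\ge c$ do not change. After the change, a term with $b<c$ is at most
$$(\lambda-b-f_1-1)+b\le k-d-f_1\le k-1-g_1,$$
by (H). ∎

## 4. The recursion between shelves

Put $y=xq$ and $z=yq$, and regard weights as functions of $y$. For $j,g\ge0$, let $y^{j+g}P_{j,g}(y)$ be the generating function of chains with $|T_1|=j$ and $f_1=g_1=g$. Put
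$$w_g=\begin{cases}1+y^{-1}&\text{if $d=2$ and $g\ge1$},\\1&\text{otherwise.}\end{cases}$$
The number $f_1$ does not occur in (a) or (b). Hence the chains with head $\preceq i-1$ have generating function
$$R_i(y)=\sum_{j+g\preceq i-1}y^{j+g}w_gP_{j,g}(y).\tag{4.1}$$
Here $R_0=0$, and $B_r(x)=R_r(y)$ by Lemma 5.

**Proposition 7.** *For $j+g\le k-1$,*
$$P_{j,g}(y)=e_jR_{k-g}(z)-z^{k-g-j}e_{k-g}R_j(z).\tag{4.2}$$

*Proof.* We use a swap in the style of Gessel and Viennot [GV]. Put $K=k-g$, so that $K>j$.

The series $e_jR_K(z)$ counts pairs $(T,\sigma)$, where $T\subseteq[1,\lambda]$ has $j$ elements and $\sigma$ is a chain with head $\preceq K-1$. Let $(S,f',g')$ be the first term of $\sigma$. Prepending $(T,g,g)$ to $\sigma$ gives a sequence satisfying (a). It is a chain unless $L(T,S)\ge K$, in which case we call the pair *bad*. The pairs that are not bad are counted by $P_{j,g}(y)$.

We construct a bijection from the bad pairs to all pairs $(U,\sigma')$, where $|U|=K$ and $\sigma'$ is a chain with head $\preceq j-1$.

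For a bad pair, the function
$$\phi(b)=|T\cap(b,\lambda]|+|S\cap[1,b]|$$
starts at $j<K$ and changes by at most $1$ at each step. Let $c$ be least with $\phi(c)=K$. Exchange $T\cap[1,c]$ with $S\cap[1,c]$, turning $(T,S)$ into $(U,S')$. Then $|U|=K$ and $|S'|=|S|-(K-j)$. Moreover,
$$|(c,\lambda]\setminus S|\ \ge\ |T\cap(c,\lambda]|-|S\cap(c,\lambda]|\ =\ K-|S|\ \ge\ g'+1\ \ge\ f'+1.$$
By Lemma 6, replacing $S$ by $S'$ in $\sigma$ gives a chain $\sigma'$. Its head is $\preceq j-1$.

Conversely, take $(U,\sigma')$, and let $(S',f',g')$ be the first term of $\sigma'$. The function
$$\psi(b)=|U\cap(b,\lambda]|+|S'\cap[1,b]|$$
goes from $K>j$ to $|S'|<j$. Let $c$ be least with $\psi(c)=j$. As before, $|(c,\lambda]\setminus S'|\ge j-|S'|\ge g'+1$. So Lemma 6 shows that exchanging the intersections with $[1,c]$ gives a pair $(T,\sigma)$ of the original kind. It is bad because $\phi(c)=K$.

In either direction, $\phi(b)+\psi(b)=j+K$ for $b\le c$. Hence both constructions choose the same $c$, and they are mutually inverse. The exchange preserves the multiset of colours and removes $K-j$ parts from the first term of $\sigma$. The bad pairs therefore have generating function $z^{K-j}e_KR_j(z)$. ∎

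## 5. Proof of Theorem 1

### Part (i)

We work with formal Laurent series in $y$ over $\mathbb Z[a_1,\dots,a_\lambda]((q))$. The sums defining $H_i$ converge formally because $k+1-d\ge1$. Clearly
$$H_0=0,\qquad H_{-i}(y)=-y^{-i}H_i(y),$$
and for $i\ge1$ the series $H_i$ is a power series with constant term $1$. Put
$$Q_m(y)=\sum_{0\le j<m}e_jy^jH_{m-j}(y),\qquad J_m(y)=\sum_{j=0}^\lambda e_jy^jH_{m-j}(y).$$
We must show that $R_i=Q_i$ for $1\le i\le k$. For $m\ge0$, the definitions give
$$J_m(y)=Q_m(y)-y^m\sum_{p\ge1}e_{m+p}H_p(y),\tag{5.1}$$
$$J_m(y)=\sum_{n\ge0}h_n(y)\bigl[q^{-nm}E(yq^n)-(yq^n)^mE(q^{-n})\bigr].\tag{5.2}$$

**Step 1: a difference equation.** This step is the standard calculation for well-poised series (cf. [A1, CLM]). Put $\delta=(1-y^d)/(1-y)$. From the definition of $h_n$,
$$(1-y^dq^{dn})\,h_n(y)=\delta\,q^{-n(k+1-d)}E(zq^n)\,h_n(z),$$
$$(1-q^{d(n+1)})\,h_{n+1}(y)=-\delta\,y^{k+1-d}q^{(n+1)(k+1)}E(q^{-n})\,h_n(z).$$
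Also,
$$H_i(y)-H_{i-d}(y)=\sum_{n\ge0}h_n(y)\bigl[(yq^n)^{i-d}(1-y^dq^{dn})+q^{-ni}(1-q^{dn})\bigr].$$
The second term in brackets vanishes at $n=0$. Shift $n$ to $n+1$ in that term, apply the two identities, and compare with (5.2). This gives
$$H_i(y)-H_{i-d}(y)=\delta\,y^{i-d}J_{k+1-i}(z).\tag{5.3}$$
For $i=1$ this says $H_1(y)=J_k(z)$, for both values of $d$. Hence, for $0\le s\le k-1$,
$$Q_{s+1}(y)-Q_{s+1-d}(y)=y^s\sum_{j+g=s}w_g\,e_j\,J_{k-g}(z).\tag{5.4}$$

**Step 2: the $Q_i$ satisfy the recursion of Section 4.** For every $p\ge1$,
$$\sum_{j+g=s}w_g\,z^{k-g}e_je_{k-g+p}=\sum_{j+g=s}w_g\,z^{k-g-p}e_{j-p}e_{k-g}.\tag{5.5}$$
Indeed, a nonzero term on the left has $g-p\ge k-\lambda\ge d-1$, so $w_{g-p}=w_g$. The map $(j,g)\mapsto(j+p,g-p)$ thus matches the nonzero terms of the two sides.

Substitute (5.1) into (5.4). Then use (5.5) and $Q_j(z)=\sum_{p\ge1}e_{j-p}z^{j-p}H_p(z)$. We obtain
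$$Q_{s+1}(y)-Q_{s+1-d}(y)=y^s\sum_{j+g=s}w_g\bigl[e_jQ_{k-g}(z)-z^{k-g-j}e_{k-g}Q_j(z)\bigr].$$
Summing over $0\le s\preceq i-1$ shows that $X=Q$ satisfies
$$X_i(y)=\sum_{j+g\preceq i-1}y^{j+g}w_g\bigl[e_jX_{k-g}(z)-z^{k-g-j}e_{k-g}X_j(z)\bigr]\qquad(1\le i\le k),\tag{5.6}$$
with $X_0=0$. By (4.1) and (4.2), so does $X=R$.

**Step 3: uniqueness.** The coefficients in (5.6) are polynomials in $y$. For each $i$, exactly one of them is nonzero at $y=0$, and its value there is $1$. It belongs to the first term in brackets, with $j=0$ and with $g=g(i)$ the element of $[0,d-1]$ congruent to $i-1$.

All the $R_i$ and $Q_i$ with $1\le i\le k$ have constant term $1$. Suppose they agree below degree $m\ge1$, and let $\Delta_i$ be the coefficient of $y^m$ in $R_i-Q_i$. Then (5.6) gives $\Delta_i=q^m\Delta_{k-g(i)}$ for all $i$. If some $\Delta_i$ were nonzero, one of least $q$-valuation would contradict this. By induction, $R=Q$. ∎

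### Part (ii)

For $d=2$ and $\varepsilon=1$, condition (3.1) says that either the head is $\preceq r-2$, or the head is $r$ and $f_1=g_1-1$. Hence
$$\tilde B_r=R_{r-1}+y^{r-1}\Sigma,\qquad\Sigma=\sum_{j+g=r,\ g\ge1}P_{j,g}(y).$$
If $r=k$, then $\Sigma=0$, because heads are at most $k-1$. If $r<k$, then (4.1) gives
$$R_{r+1}-R_{r-1}=y^rP_{r,0}+(1+y)y^{r-1}\Sigma .$$
By (H), $e_k=0$, so (4.2) gives $P_{r,0}=e_rP_{0,0}=e_rR_1$. Eliminating $\Sigma$ proves the first equality in (2.2). The second follows from part (i). ∎

From now on we take $0<q<1$, $0<y<1$ and $a_c>0$, which suffices to prove the identities. The series converge absolutely, since $h_n(y)=O(C^nq^{Mn^2/2})$ for a constant $C$, and $M>0$.

### Part (iii)

A *Bailey pair* relative to $t$ is a pair of sequences with
$$v_n=\sum_{m=0}^n\frac{u_m}{(q)_{n-m}(tq)_{n+m}}.$$
A limiting case of Bailey's lemma [A3] says that, for any $a$, the following is again a Bailey pair relative to $t$:
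$$u'_n=\frac{t^nq^{n^2}(-aq^{1-n})_n}{(-atq)_n}\,u_n,\qquad v'_n=\frac1{(-atq)_n}\sum_{m=0}^n\frac{t^mq^{m^2}(-aq^{1-m})_m}{(q)_{n-m}}\,v_m.\tag{5.7}$$
Start from the unit pair relative to $y$ [A3]:
$$u_n=(-1)^nq^{\binom n2}\frac{(1-yq^{2n})(y)_n}{(1-y)(q)_n},\qquad v_0=1,\quad v_n=0\ \ (n>0).$$
Apply (5.7) $k-r$ times with $a=0$, except that when $d=2$ the first application uses $a=1/y$. The resulting pair has $u^*_n=q^{-n}\gamma_n(1-yq^{2n})/(1-y)$, where
$$\gamma_n=(-1)^ny^{(k-r+1-d)n}q^{(k-r)n^2+n+(2-d)\binom n2}\frac{(y^d;q^d)_n}{(q^d;q^d)_n}.$$
If $r=k$, then $v^*=v$. If $r<k$, then
$$v^*_{N_r}=\sum\frac{\prod_{s=r+1}^{k-1}y^{N_s}q^{N_s^2}}{(q)_{N_r-N_{r+1}}\cdots(q)_{N_{k-2}-N_{k-1}}(q^d;q^d)_{N_{k-1}}},$$
summed over $N_{r+1},\dots,N_{k-1}$ with $N_r\ge\dots\ge N_{k-1}\ge0$.

Next we take a Bailey-lattice step (cf. [AAB]). Put $\gamma_{-1}=0$. Summation by parts with
$$\frac1{(q)_{n-m}(y)_{n+m}}-\frac1{(q)_{n-m-1}(y)_{n+m+1}}=\frac{q^{n-m}(1-yq^{2m})}{(q)_{n-m}(y)_{n+m+1}}$$
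shows that $(\gamma_n-\gamma_{n-1},\,q^nv^*_n)$ is a Bailey pair relative to $x$.

Apply (5.7) to this pair with $a=a_r,a_{r-1},\dots,a_1$ in turn, where $a_s=0$ for $s>\lambda$. Let $n\to\infty$ in the defining relation, and multiply by $(q)_\infty\prod_c(-a_cy)_\infty$. The $v$-side is the multisum in (iii). The $u$-side is
$$\frac1{(y)_\infty}\sum_{n\ge0}(\gamma_n-\gamma_{n-1})\,x^{rn}q^{rn^2}\prod_c(-a_cq^{1-n})_n(-a_cyq^n)_\infty .$$
The two terms containing $\gamma_n$ add up to the $n$th term of (5.2) with $m=r$. So this sum is $J_r(y)$. Since $r\ge\lambda$, equation (5.1) gives $J_r(y)=Q_r(y)=B_r(x)$. ∎

## 6. Proofs of the product identities

Assume (2.3), and abbreviate $B_m=B_m(1)$ and $\tilde B_m=\tilde B_m(1)$.

**Lemma 8.** *For $0\le m\le k$, we have $B_m-q^{m-\lambda/2}B_{\lambda-m}=\Theta_m$.*

*Proof.* By (2.3),
$$E(t)=q^{-\lambda/2}t^\lambda E(q/t),\qquad e_j=q^{\lambda/2-j}e_{\lambda-j}.\tag{6.1}$$
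Therefore
$$\prod_c(-a_cq^{1-n})_n=\prod_{l=0}^{n-1}E(q^{-l})=q^{-\lambda n^2/2}\prod_{l=1}^nE(q^l),$$
and so
$$h_n(q)=\Pi\,(-1)^nq^{M\binom{n+1}2}\,\frac{q^{\lambda n/2}}{E(q^{n+1})}.\tag{6.2}$$
By (6.1), the last fraction is invariant under $n\mapsto-1-n$. Thus
$$H_i(q)=\Pi\sum_{n\in\mathbb Z}\frac{(-1)^nq^{M\binom{n+1}2-n(i-\lambda/2)}}{E(q^{n+1})}.$$
In $J_m(q)=\sum_je_jq^jH_{m-j}(q)$ the denominators cancel. Jacobi's triple product identity gives
$$J_m(q)=\Pi\sum_{n\in\mathbb Z}(-1)^nq^{M\binom{n+1}2-n(m-\lambda/2)}=\Theta_m.$$
On the other hand, (6.1) gives $q^me_{m+p}=q^{m-\lambda/2}\,e_{\lambda-m-p}\,q^{\lambda-m-p}$. So (5.1) reads
$$J_m(q)=Q_m(q)-q^{m-\lambda/2}Q_{\lambda-m}(q).$$
Theorem 1(i) completes the proof. ∎

**Lemma 9.** *Let $\lambda/2<r\le k$. The partitions in $\mathcal B_r^\varepsilon$ that violate (A) are in bijection with $\mathcal B^\varepsilon_{\lambda-r}$. The bijection divides weights by $q^\rho$.*

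*Proof.* For $r\ge\lambda$ both sets are empty, so assume $r<\lambda$. We identify partitions with chains by Lemma 5 and apply the reflection principle to $T=T_1$.

For $1\le c\le(\lambda+1)/2$, put
$$I_c=[c,\lambda+1-c],\qquad D_c=|T\cap I_c|-\tfrac12|I_c|.$$
Read the numbers $D_c$ from the innermost interval outwards. They lie in $\rho+\mathbb Z$, and the first has absolute value at most $\rho$. Each step is $0$ or $\pm1$, and the last value is $D_1=|T|-\lambda/2$. A step $-1$ from $D_{b+1}$ to $D_b$ means that neither $b$ nor $\lambda+1-b$ lies in $T$.

Condition (A) fails exactly when some $D_c\ge\rho$, hence exactly when some $D_c=\rho$. Take the innermost such interval $I_c$, and replace $T\cap I_c$ by
$$\{\lambda+1-b:\ b\in I_c\setminus T\}.$$
This negates $D_b$ for all $b\ge c$ and lowers $|T|$ by $2\rho$.

By (3.1), before the replacement we have $D_1\le\rho-f_1-1$. So at least $f_1+1$ steps $-1$ follow $D_c$, and $(\lambda+1-c,\lambda]\setminus T$ has at least $f_1+1$ elements. By Lemma 6, the result is a chain. It satisfies (3.1) with $r$ replaced by $r-2\rho=\lambda-r$.

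Conversely, a chain for $\mathcal B^\varepsilon_{\lambda-r}$ has $D_1\le-\rho-f_1-1$. So there is an innermost $I_c$ with $D_c=-\rho$, and at least $f_1+1$ steps $-1$ follow it. Lemma 6 allows the same replacement on $I_c$, and this inverts the first map.

Finally, $\prod_{b\in I_c}\zeta_b=1$ and $\zeta_{\lambda+1-b}=\zeta_b^{-1}$, so the replacement preserves $\prod_{b\in T}\zeta_b$. The part $1_b$ has weight $\zeta_bq^{1/2}$. Hence the weight is divided by $q^\rho$. ∎

**Proof of Theorem 2.** By Lemma 9, the generating function in (i) is $B_r-q^\rho B_{\lambda-r}$. This is $\Theta_r$ by Lemma 8.

In (ii), the generating function is $\tilde B_r-q^\rho\tilde B_{\lambda-r}$. Suppose first that $r<k$. The first equality in (2.2) also holds at indices $\le0$, where both sides vanish. Apply it at $r$ and at $\lambda-r$. The terms $e_rq^rB_1$ and $q^\rho e_{\lambda-r}q^{\lambda-r}B_1$ cancel by (6.1), leaving
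$$(1+q)(\tilde B_r-q^\rho\tilde B_{\lambda-r})=(B_{r+1}-q^{\rho+1}B_{\lambda-r-1})+q\,(B_{r-1}-q^{\rho-1}B_{\lambda-r+1}).$$
By Lemma 8, the right side is $\Theta_{r+1}+q\Theta_{r-1}$.

If $r=k$, then $\lambda\le k-1$ by (H), and the generating function is $\tilde B_k=B_{k-1}=\Theta_{k-1}$. Since $M=2k-\lambda$, we have $\Theta_{k+1}=\Theta_{k-1}$, so the formula holds here too. ∎

**Proof of Theorem 3.** Add a colour $0$ before colour $1$, with $a_0=1/q$. Mark the quantities for these $\lambda+1$ colours with a superscript $+$. Hypothesis (H) holds for them because $k\ge\lambda+d$.

Identify $(n+1)_0$ with $\overline{n\eta}$, and use (2.1) for the other parts, overlining the coloured ones. The proof of Lemma 4 identifies the overpartition class with the $(\lambda+1)$-colour partitions that avoid the part $1_0$. Let $\overline B_r(x)$ be their generating function.

Deleting $1_0$ is a bijection from the chains with head $\preceq r-1$ that contain it to the chains with head $\preceq r-2$ that avoid it. Indeed, this part affects only the term $|T_1|$ of $L(T_1,T_2)$, and that term satisfies (b) whenever the head is at most $k-1$. The part $1_0$ has weight $x$, so Theorem 1(i) gives
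$$\overline B_r+x\overline B_{r-1}=B_r^+=\sum_{0\le j<r}\bigl(e_jy^j+x\,e_{j-1}y^{j-1}\bigr)H^+_{r-j}(y).$$
By induction on $r$,
$$\overline B_r(x)=\sum_{0\le j<r}e_jy^jH^+_{r-j}(y).$$
This is the formula of Theorem 1(i) with $h_n$ replaced by $h_n^+$. At $y=q$,
$$h_n^+(q)=(-q^{-n})_n(-q^{n+1})_\infty\,h_n(q)=(-q)_\infty\,q^{-\binom{n+1}2}h_n(q).$$
Thus (6.2) holds for $h_n^+$ with $\Pi$ replaced by $(-q)_\infty\Pi$ and $M$ by $M-1$. With these replacements, the proof of Lemma 8 evaluates $\overline B_r(1)-q^\rho\,\overline B_{\lambda-r}(1)$ as the required product.

The bijection of Lemma 9 changes only the colours $1,\dots,\lambda$, and Lemma 6 holds for $\lambda+1$ colours. So this difference counts the overpartitions satisfying (A). Replacing $q$ by $q^\eta$ and setting $\zeta_c=q^{\alpha_c-\eta/2}$ finishes the proof. ∎

## 7. The hypothesis on $k$

The bound (H) in Theorem 2 cannot be lowered in general. Take $\lambda=3$, $\eta=4$, $r=2$ and $k=\lambda+d-2$.

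- For $d=1$, $k=2$, the admissible partitions of $6$ are $6$ and $5+1$. The coefficient of $q^6$ in (1.1) is $1$.
- For $d=2$, $k=3$, the admissible partitions of $10$ are $10$, $9+1$, $7+3$ and $6+4$. The coefficient of $q^{10}$ in (1.1) is $3$.
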